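\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title[Positivity of Jack structure constants]{Positivity of Jack
structure constants for horizontal strips and for two-row factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

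\begin{abstract}
We prove that the Jack Littlewood--Richardson coefficients are
nonnegative for all horizontal strips when $\alpha\ge1$, and for all
products with a two-row factor when $\alpha>0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the signs of the structure constants of the Jack and
Macdonald polynomials. Their nonnegativity is predicted by a conjecture
of Stanley from 1989. It is also what one needs in order to add random
matrices at a general value of the Dyson index $\beta$. We prove it for
two families of triples of partitions. In both families the number of
rows and the classical Littlewood--Richardson coefficient are unbounded.

\subsection{The positivity problem}

We follow the notation of \cite[Chapter VI]{Mac}. Let $P_\lambda$ be the
monic Macdonald function with parameters $0<q,t<1$, and write
\begin{equation}
P_\mu P_\nu=\sum_\lambda f^\lambda_{\mu\nu}(q,t)\,P_\lambda .
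\end{equation}
The limit $t=q^{1/\alpha}$, $q\to1$ gives the Jack functions and their
structure constants $f^\lambda_{\mu\nu}(\alpha)$. Stanley
\cite[Conjecture 8.3]{St} conjectured that the latter, multiplied by
explicit products of hook lengths, are polynomials in $\alpha$ with
nonnegative integer coefficients. Polynomiality follows from \cite{KnS}.
The positivity problem asks for the numerical consequence
\begin{equation}\label{eq:problem}
f^\lambda_{\mu\nu}(\alpha)\ge0\qquad\text{for all }\alpha>0,
\end{equation}
and for its Macdonald analogue; see \cite{GM}. A scaling limit of
\eqref{eq:problem} is the type $A$ case of the conjectural positive
product formula for multivariate Bessel functions \cite{Ro,GM}.

For $\alpha=\frac12,1,2$ the inequality follows from the theory of
spherical functions. For general parameters, the Pieri rules cover a
factor with one row or one column, and further product formulas were
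found in \cite{St,CJ,Na,BG,MW,AM}. These concern triples whose classical
coefficient $c^\lambda_{\mu\nu}$ equals one. A product formula for all
such triples is announced in \cite{Sa}, which also reports a formal proof
by Mickler. Much less is known for larger multiplicities. The general
formula of \cite{Yip} has terms of both signs, and for the family with
multiplicity two studied in \cite{Mi} positivity is left as a conjecture.

\subsection{Main theorem}

Recall that $\lambda/\mu$ is a horizontal strip if
$\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. In this case
$c^\lambda_{\mu\nu}$ is the Kostka number $K_{\nu,\lambda-\mu}$, and every
Kostka number arises in this way. We denote by $m_\nu$ the monomial
symmetric function.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $0<q\le t<1$ and let $\lambda/\mu$ be a horizontal strip. For every
partition $\nu$, the coefficient of $P_\lambda$ in $m_\nu P_\mu$ is
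nonnegative, and
\begin{equation}\label{eq:main}
f^\lambda_{\mu\nu}(q,t)\ \ge\ [z^{\lambda-\mu}]\,P_\nu(z;q,t)\ \ge\ 0 .
\end{equation}
The same statements hold for Jack functions with $\alpha\ge1$.
\end{theorem}

When $\nu$ has two rows, the restriction on $\lambda/\mu$ can be removed,
and so can the restriction on $\alpha$.

\begin{theorem}\label{thm:tworow}
Let $\nu$ have at most two rows, and let $\lambda,\mu$ be arbitrary. Then
$f^\lambda_{\mu\nu}(\alpha)\ge0$ for all $\alpha>0$, and
$f^\lambda_{\mu\nu}(q,t)\ge0$ for $0<q\le t<1$.
\end{theorem}

Let $B_a(x)$, for $a\in\R^N$, be the multivariate Bessel function of type
$A$ with parameter $\beta=2/\alpha$; its definition is recalled in
Section~\ref{sec:Bessel}.

\begin{corollary}\label{cor:Bessel}
Let $\beta>0$, $a\in\R^N$ and $b=(b_1,b_2,0,\dots,0)$ with
$b_1\ge b_2\ge0$. There is a compactly supported probability measure
$\pi$ on $\R^N$ such that
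$B_a(x)B_b(x)=\int B_c(x)\,d\pi(c)$.
\end{corollary}

\begin{remark}
The constant $f^{\lambda'}_{\mu'\nu'}(t,q)$ is a positive multiple of
$f^\lambda_{\mu\nu}(q,t)$ \cite[VI.7]{Mac}. Hence \eqref{eq:problem} also
holds for vertical strips when $\alpha\le1$, and for two-column factors
when $\alpha>0$.
\end{remark}

\begin{remark}
The first assertion of Theorem~\ref{thm:main} says that the skew function
$Q_{\lambda/\mu}$ is a nonnegative combination of products of one-row
functions. For this the condition $q\le t$ is necessary. In the notation
\eqref{eq:zeta} below, the coefficient of $P_{(2,1)}$ in $m_{(2)}P_{(1)}$
is $\zeta(t)+\zeta(qt)-2$, which has the sign of $t-q$.
\end{remark}

\begin{remark}
We do not prove Stanley's conjecture in full. We treat the two families
above and their conjugates, and our inequalities concern values at real
parameters, not the coefficients of the powers of $\alpha$.
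\end{remark}

\subsection{Difference operators, walls, and an addition formula}

The Pieri rule turns multiplication by $m_\nu$ into a difference operator
acting on the index $\mu$. We show that the coefficients of this operator
are power series with nonnegative terms. The series converge at the points
that correspond to horizontal strips.

To see the positivity, we write the terms as weighted counts of broken
lines in the configuration space of $N$ points in the plane. The walls at
which the lines bend are emitted by the diagonals, and the logarithms of
their functions have nonnegative coefficients when $q\le t$. Wall
structures go back to Kontsevich--Soibelman \cite{KS} and Gross--Siebert
\cite{GS}, and broken lines to \cite{Gr,CPS}. Their use in positivity
proofs is due to Gross--Hacking--Keel--Kontsevich \cite{GHKK}, with a
quantum version in \cite{DM}. For $N=2$ our walls are, up to
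normalization, those which Bousseau \cite{Bo} attached to the
once-punctured torus. The new steps are the construction for all $N$, its
consistency near the diagonals, and the identification with the Pieri
operators. We prove everything that we need about walls.

For two-row factors we pass from $\alpha\ge1$ to all $\alpha$ by an
addition formula which lowers $1/\alpha$ by one. Deducing positivity of
linearization coefficients from an addition formula is a method of
Koornwinder \cite{Ko}.

\subsection{Organization of the paper}

Section~\ref{sec:operators} reduces Theorem~\ref{thm:main} to a statement
about difference operators. Walls are constructed in
Section~\ref{sec:walls}, and broken lines in Section~\ref{sec:lines}.
Section~\ref{sec:two} solves the problem of two points, which controls the
diagonals. In Section~\ref{sec:key} we prove consistency and complete the
proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:tworow} is proved in
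Section~\ref{sec:tworow}, and Corollary~\ref{cor:Bessel} in
Section~\ref{sec:Bessel}.

\section{Reduction to difference operators}\label{sec:operators}

Until the end of Section~\ref{sec:key} we fix real numbers $0<q\le t<1$.
Put
\begin{equation}\label{eq:zeta}
\zeta(u)=\frac{(1-tu)(1-qu/t)}{(1-u)(1-qu)},\qquad
c_n=\frac{(1-t^n)(1-q^n/t^n)}{n(1-q^n)}\ \ge0,
\end{equation}
and $W(u)=\exp\sum_{n\ge1}c_nu^n$. Then $\zeta(1/(qu))=\zeta(u)$, and
\begin{equation}\label{eq:W}
\zeta(u)=\frac{W(u)}{W(qu)}=1+c_1\sum_{m\ge1}(1-q^m)u^m .
\end{equation}
Let $y_i$ be the shift $x_i\mapsto qx_i$, for $i=1,\dots,N$, and define
\begin{equation}\label{eq:D}
D_r=\sum_{|I|=r}\psi_I(x)\prod_{j\in I}y_j,\qquad
\psi_I(x)=\prod_{\substack{i<j\\ i\notin I,\ j\in I}}
\zeta\Big(\frac{x_i}{qx_j}\Big).
\end{equation}
In $N$ variables the Pieri rule \cite[VI (6.24)]{Mac} reads
\begin{equation}\label{eq:Pieri}
e_rP_\mu=\sum_{|I|=r}\psi_I(x)\,P_{\mu+1_I},\qquad x_i=q^{\mu_i}t^{-i},
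\end{equation}
where $1_I$ is the indicator vector of $I$ and only partitions
$\mu+1_I$ are kept. For a symmetric polynomial $f$ in $N$ variables, let
$f(D)$ be obtained by substituting $D_r$ for $e_r$. The operators $D_r$
commute, as will also follow from Section~\ref{sec:key}.

\begin{theorem}\label{thm:operator}
Write $m_\nu(D)=\sum_bA_{\nu,b}(x)\,y^b$. Every $A_{\nu,b}$, expanded as a
power series in $x_1/x_2,\dots,x_{N-1}/x_N$, has nonnegative coefficients.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Theorem~\ref{thm:operator}]
Take $N\ge|\lambda|$, $b=\lambda-\mu$ and $x_i=q^{\mu_i}t^{-i}$. Every
integer vector $\kappa$ with $\mu_i\le\kappa_i\le\lambda_i$ is a
partition. Iterating \eqref{eq:Pieri}, we find that the coefficient of
$P_\lambda$ in $m_\nu P_\mu$ is $A_{\nu,b}(x)$. This is a finite linear
combination of products of factors
$\zeta(q^{\kappa_i-\kappa_j-1}t^{j-i})$, with $\kappa$ as above, $i<j$ and
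$\kappa_j<\lambda_j$. Since
$\kappa_i-\kappa_j-1\ge\mu_i-\lambda_j\ge0$, all arguments lie in $(0,1)$.
So the series of $A_{\nu,b}$ converges at $x$, and its value is at least
its constant term $[z^b]m_\nu$.

The tableau formula \cite[VI (7.13$'$)]{Mac} shows that $P_\nu$ is a
nonnegative combination of monomial functions. This gives
\eqref{eq:main}. The Jack case is the limit $t=q^{1/\alpha}$, $q\to1$.
\end{proof}

\section{Walls on the configuration space}\label{sec:walls}

\subsection{The quantum torus}

Let $V=(\R^2)^N$ and $M=(\Z^2)^N$, with the permutation action of
$\fS_N$. We write points of $V$ as $\theta=(p_1,\dots,p_N)=(\xi,\eta)$,
where $p_i=(\xi_i,\eta_i)$. Likewise, we write elements of $M$ as
$v=(v_1,\dots,v_N)=(a,b)$. The \emph{diagonals} are
$\Delta_{ij}=\{p_i=p_j\}$. Orthogonal complements refer to the symplectic
form $\omega(v,v')=a\cdot b'-b\cdot a'$. The monomials
$z^v=q^{a\cdot b/2}x^ay^b$ satisfy
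$z^vz^{v'}=q^{-\omega(v,v')/2}z^{v+v'}$. Therefore
\begin{equation}\label{eq:comm}
[z^v,z^{v'}]=\{\omega(v,v')\}\,z^{v+v'},\qquad
\{m\}:=q^{-m/2}-q^{m/2}.
\end{equation}
The number $\{m\}$ has the sign of $m$.

Let $\gamma^1,\dots,\gamma^r\in M$ lie in an open half-plane of a plane on
which $\omega\ne0$. Consider products of factors $\exp(cz^\gamma)$ with
$\gamma$ in this half-plane. We call such a product \emph{incoming} if
$\omega(\gamma,\gamma')\ge0$ whenever $\gamma$ stands to the left of
$\gamma'$, and \emph{outgoing} if the opposite inequality always holds.

\begin{lemma}\label{lem:sort}
Let $s_1,\dots,s_r$ be central formal variables. The incoming product of
the $\exp(s_lz^{\gamma^l})$ equals a unique outgoing product of factors
$\exp\big(n_{\mathbf m}s^{\mathbf m}z^{\sum m_l\gamma^l}\big)$, indexed by
$\mathbf m\in\Z_{\ge0}^r\setminus0$. All $n_{\mathbf m}$ are nonnegative.
\end{lemma}

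\begin{proof}
Existence and uniqueness follow by induction on the degree in $s$. For
positivity we use a device from \cite{GPS}. Replace each $s_l$ by a long
sum of central variables of square zero. The product splits into factors
$e^X$, where $X$ is a nonnegative multiple of a squarefree monomial times
some $z^\gamma$. Two such factors satisfy $e^Xe^Y=e^Ye^{[X,Y]}e^X$. If
they are adjacent and violate the outgoing order, then $[X,Y]$ is of the
same kind, by \eqref{eq:comm}.

Swap such pairs as long as possible. Each pair of factors is swapped at
most once, and a new factor has larger degree than the two that produced
it. Degrees are bounded, so the process stops. By uniqueness, the
resulting outgoing product shows that $n_{\mathbf m}\ge0$.
\end{proof}

Setting variables equal to zero, we see that $n_{\mathbf m}$ depends only
on the $\gamma^l$ with $m_l>0$ and on their multiplicities. If these
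vectors are parallel, then $n_{\mathbf m}$ is $1$ for $|\mathbf m|=1$ and
$0$ otherwise.

\subsection{Construction of the walls}

A \emph{wall} has a \emph{charge} $\gamma\in M\setminus0$, a \emph{weight}
$c\ge0$, and a \emph{base} $\mathfrak j$, which is a rational polyhedral
cone of codimension two. Its \emph{support} is
$\fd=\mathfrak j-\R_{\ge0}\gamma$, a cone which spans $\gamma^\perp$.
Interiors of cones are always relative. We also give each wall a
\emph{level}, using the norm $\|(\xi,\eta)\|=\max(|\xi|,\sqrt2\,|\eta|)$
on $\R^2$.

\begin{definition}\label{def:walls}
The walls are generated by the following two rules.
\begin{enumerate}
\item Let $i<j$, let $e\in\Z^2$ be primitive, and let $n\ge1$. There is an
\emph{initial} wall with base $\Delta_{ij}$, weight $c_n$ and level
$2n\|e\|$. Its charge has components $\gamma_i=-ne$, $\gamma_j=ne$ and no
others. Its support is $\{p_i-p_j\in\R_{\ge0}e\}$.
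\item Take distinct walls with supports $\fd^l$, charges $\gamma^l$ and
weights $c^l$, for $l=1,\dots,r$, and multiplicities $m_l\ge1$. Suppose
that the interiors of the supports have a common point, and that the
charges span a plane on which $\omega\ne0$. These \emph{parents} produce a
wall with base $\bigcap\fd^l$, charge $\sum m_l\gamma^l$ and weight
$n_{\mathbf m}\prod(c^l)^{m_l}$. Its level is the sum of their levels,
counted with multiplicity.
\end{enumerate}
\end{definition}

Part (b) of the next lemma, applied inductively, shows that the charges of
the parents lie in an open half-plane. So the second rule makes sense. The
collection of walls is $\fS_N$-invariant. All levels are at least $2$, and
there are finitely many walls below any given level.

\begin{lemma}\label{lem:convex}
Consider a wall with charge $\gamma$, and a point $\theta$ of its support.
\begin{enumerate}
\item[(a)] If $\Psi$ is an $\fS_N$-invariant convex function on $V$ which
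is either smooth, or affine near $\theta$, then
$d\Psi_\theta(\gamma)\le0$.
\item[(b)] For a linear form $\ell$ on $\R^2$ we have
$\sum_i\ell(p_i)\ell(\gamma_i)\le0$. At an interior point equality holds
only if all $\ell(\gamma_i)$ vanish. In particular
$\theta\cdot\gamma<0$ at interior points.
\item[(c)] If all $\gamma_i$ lie on one line through the origin, the wall
is initial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) After mollifying, we may assume that $\Psi$ is smooth. On the base of
an initial wall, $d\Psi(\gamma)=0$ by symmetry. On the base of any other
wall, the inequality is a sum of the inequalities for the parents. By
convexity it persists when we move in the direction $-\gamma$.

(b) Apply (a) to $\sum\ell(p_i)^2$ at $\theta$. If $\theta$ is interior,
apply it also at $\theta+\eps\gamma$.

(c) Let $\ell\ne0$ vanish on that line. If there were parents, then by (b)
the form $\ell$ would vanish on all components of their charges. Then
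$\omega$ would vanish on their span.
\end{proof}

By (c), a wall whose hyperplane contains $\Delta_{ij}$ is an initial wall
of the pair $(i,j)$.

\subsection{Order and wall-crossing}

Let $\varphi(\theta)=\sum_{i<j}\|p_i-p_j\|$. A \emph{cell} is a chamber of
the hyperplanes $\xi_i-\xi_j=\pm\sqrt2\,(\eta_i-\eta_j)$. The convex
function $\varphi$ is linear on each cell. For $\theta$ in a cell, we
define the \emph{order} of $z^v$ by $o_\theta(v)=-d\varphi_\theta(v)$.
Convexity gives the following fact, which we use constantly:
\begin{equation}\label{eq:mono}
s\longmapsto o_{\theta+sv}(v)\quad\text{is nonincreasing.}
\end{equation}
Let $\cR_\theta$ be the algebra of real series $\sum F_vz^v$ with finitely
many terms below each order.

A point of a rational subspace $S\subset V$ is \emph{generic in $S$} if it
lies in no smaller subspace defined over $\Q(\sqrt2)$. Such a point lies
on a hyperplane $\xi_i-\xi_j=\pm\sqrt2\,(\eta_i-\eta_j)$ only when
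$S\subset\Delta_{ij}$. If $\theta$ is generic in $S$ and $v\in S\cap M$,
then the line $\theta+\R v$ meets each rational hyperplane of $S$ only at
a generic point of that hyperplane. Moreover, all but countably many
points of this line are generic in $S$.

On the support of a wall, $o_\theta(\gamma)$ is at least the level. For an
initial wall the term $\|p_i-p_j\|$ of $\varphi$ contributes exactly the
level. The sum of the other terms is convex and invariant under the
transposition $(ij)$, so its contribution is nonnegative. For the other
walls, add the bounds for the parents at a generic point of the base and
use \eqref{eq:mono}. It follows that only finitely many walls have a given
charge.

Suppose that a path with velocity $\dot\theta$ crosses a rational
hyperplane at a generic point $\theta$. The \emph{crossing element} is
\begin{equation}\label{eq:cross}
g=\exp\sum\sgn\omega(\gamma,-\dot\theta)\;c\,z^\gamma\ \in\cR_\theta ,
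\end{equation}
where the sum is over the walls containing $\theta$. Their charges are
parallel, so the terms commute. \emph{Transport} across the hyperplane is
the map $F\mapsto gFg^{-1}$. Along a path in a cell we multiply the
crossing elements, with later ones on the left. Modulo any given order,
only finitely many walls matter.

\section{Broken lines}\label{sec:lines}

\begin{definition}
A \emph{family} $F$ assigns to each generic $\theta\in V$ a series
$F(\theta)=\sum F_v(\theta)z^v$, subject to two conditions.
\begin{enumerate}
\item Each $F_v$ is constant on the chambers of a finite arrangement of
rational hyperplanes.
\item For each $K$, only finitely many $v$ satisfy $F_v(\theta)\ne0$ and
$o_\theta(v)\le K$ for some $\theta$.
\end{enumerate}
\end{definition}

Families form an algebra. Consider a crossing of a rational hyperplane $H$
at a generic point, and take coefficientwise limits of $F$ from the two
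sides. The \emph{defect} is
$F_{\rm after}-gF_{\rm before}\,g^{-1}$. Up to sign, its terms of lowest
order do not depend on the direction of crossing. We call $F$
\emph{consistent} if all defects vanish. We call it \emph{transversally
consistent} if, for $v\notin H$, the monomial $z^v$ never occurs in the
defect of a crossing of $H$ with velocity $-v$.

\begin{lemma}\label{lem:unique}
Let $F$ be transversally consistent. If every term $z^{(a,b)}$ of every
$F(\xi,\eta)$ satisfies $\xi\cdot a<0$, then $F=0$.
\end{lemma}

\begin{proof}
Otherwise choose $F_v(\theta)\ne0$ with $o_\theta(v)$ minimal, and move
along $\theta+sv$, $s\ge0$. A jump of $F_v$ would require a term of lower
order than $z^v$. By \eqref{eq:mono} there is none. So $F_v$ stays
nonzero, although $(\xi+sa)\cdot a>0$ for large $s$.
\end{proof}

A \emph{broken line} is a path $(-\infty,0]\to V$ made of finitely many
segments, with velocities $-v^0,\dots,-v^l$, where $v^j\in M$. We call
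$v^0$ and $v^l$ its first and last exponents. At the $j$-th corner we
choose a nonempty set of walls through that point, with
$\omega(\gamma,v^{j-1})\ne0$, and multiplicities $m\ge1$, such that
$v^j=v^{j-1}+\sum m\gamma$. The \emph{weight} of the line is the product,
over all corners and all chosen walls, of the numbers
\begin{equation}\label{eq:bend}
\frac{\big(c\,\{|\omega(\gamma,v^{j-1})|\}\big)^m}{m!}\ \ge\ 0 .
\end{equation}
If the endpoint is generic, then each corner is a generic point of a
rational hyperplane.

For $u\in M$ and generic $\theta$, let $\vartheta_u(\theta)$ be the sum of
$(\text{weight})\cdot z^{v^l}$ over the broken lines which end at $\theta$
and have first exponent in the orbit $\fS_Nu$. For a partition $\nu$ with
at most $N$ parts we write $\vartheta_\nu=\vartheta_u$, where
$u=(a,b)=(0,\nu)$.

\begin{lemma}\label{lem:theta}
Each $\vartheta_u$ is a transversally consistent, $\fS_N$-invariant family
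with nonnegative coefficients. Moreover, all terms of
$\vartheta_\nu(\xi,\eta)-m_\nu(y)$ satisfy $\xi\cdot a<0$.
\end{lemma}

\begin{proof}
Along a broken line the order of the current exponent starts at
$-\varphi(u)$. It does not decrease along segments, and at a corner it
grows by at least the sum of the chosen levels. So only finitely many
sequences of choices lead to a last exponent of order at most $K$. For
each sequence, the line is determined by its endpoint, and the possible
endpoints are described by rational linear inequalities. Thus
$\vartheta_u$ is a family.

Next, cross $H$ with velocity $-v\notin H$. A line with last exponent $v$
which ends just after $H$ either passes straight through $H$ or has its
last corner there. By \eqref{eq:comm}, the factors \eqref{eq:bend} are
exactly those produced by conjugation with \eqref{eq:cross}. This proves
transversal consistency.

The lines without corners contribute $m_\nu(y)$ to $\vartheta_\nu$. On any
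other line, $\xi\cdot a$ starts at zero. It does not increase along
segments or, by Lemma~\ref{lem:convex}(b), at corners. At the first corner
it decreases strictly, because a charge with $\omega(\gamma,v^0)\ne0$ has
nonzero $a$-part.
\end{proof}

\section{The problem of two points}\label{sec:two}

\begin{proposition}\label{prop:two}
Let $N=2$. If $u_1$ is primitive and $u_2=0$, then $\vartheta_u$ is
consistent.
\end{proposition}

\subsection{Transport across a quadrant}

For $N=2$ all walls are initial, and we draw them as rays in the plane of
$p=p_1-p_2$. The group $GL_2(\Z)$ acts on positions and on exponents. This
action preserves the weights of broken lines. It also commutes with
transport, since a matrix of determinant $-1$ changes the signs in both
\eqref{eq:comm} and \eqref{eq:cross}.

For $e\in\Z^2$ let $z_i^e$ be the monomial with exponent $e$ in the $i$-th
place. Put $Z^e=z_1^{-e}z_2^e$ and $C^e=z_1^ez_2^e$. Transport fixes
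$C^e$. The element for a clockwise crossing of a primitive ray $e$ is
$W(Z^e)^{-1}$. For a basis $e,f$ of $\Z^2$ define
\[
S_f=z_1^f+z_2^f,\qquad
S_{f|e}=S_f+c_1\sum_{m\ge1}\{m\}\,z_1^{-me}z_2^{f+me}.
\]
By \eqref{eq:W}, $S_{f|e}$ equals $z_1^f+\zeta(Z^e)z_2^f$ if
$\det(e,f)=1$, and $z_1^f+\zeta(Z^e/q)z_2^f$ if $\det(e,f)=-1$. In the
first case
\begin{equation}\label{eq:ray}
W(Z^e)^{-1}S_{f|e}\,W(Z^e)=\zeta(Z^e/q)z_1^f+z_2^f=C^fS_{-f|e}.
\end{equation}

\begin{lemma}\label{lem:quadrant}
Transport from the ray $f$ to the ray $e$, across the rays strictly
between them, takes $S_f$ to $S_{f|e}$.
\end{lemma}

\begin{proof}
Give a monomial the degree $m+n$ if its $z_2$-exponent is $me+nf$. The
transport is well defined in the completion for this degree, and it does
not lower degrees. The image of $S_f$ has the form
\[
S_{f|e}+\sum_{m,n\ge1}\eps_{mn}Y_{mn},\qquad
Y_{mn}=z_1^{f-me-nf}z_2^{me+nf},
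\]
where the numbers $\eps_{mn}$ do not depend on the basis. Terms with $m=1$
or $n=1$ come from a single commutator with a wall of weight $c_1$. The
wall in the primitive direction $me+nf$ contributes
$c_1\{m\}(Y_{mn}-Y_{m,n+1})$. Hence $\eps_{m1}=\eps_{1n}=0$.

Suppose that some $\eps_{mn}\ne0$, and let $d$ be the least value of
$m+n$ for which this happens. Then $\eps_{mn}\ne0$ implies $2m+n\ge d+2$
and $m+2n\ge d+2$. Take $\det(e,f)=1$ and $g=e+f$. We use the formula
above for the bases $(g,f)$, $(e,g)$ and $(g,e)$. Modulo degree $d+2$, it
shows that transport from $f$ to $g$ takes $S_f$ to $S_{f|g}$, and that
transport from $g$ to $e$ takes $S_g$ to $S_{g|e}$ and $S_{e|g}$ to $S_e$.
By \eqref{eq:ray} and \eqref{eq:comm}, crossing the ray $g$ takes
$S_{f|g}$ to
\[
C^fS_{-f|g}=\{1\}^{-1}C^f\,[\,C^{-g}S_g,\ S_{e|g}\,].
\]
The factors $C^f$ and $C^{-g}$ have total degree $-1$, and the other
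factors have no terms of negative degree. So, modulo degree $d+1$, the
image of $S_f$ at the ray $e$ is
\[
\{1\}^{-1}C^f\,[\,z_2^{-g}+\zeta(Z^e)z_1^{-g},\ S_e\,]
=C^f\big(z_2^{-f}+\zeta(Z^e)z_1^{-f}\big)=S_{f|e}.
\]
This contradicts the choice of $d$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}

Each coefficient of a defect is a finite sum which does not involve the
norm. So by equivariance we may take $u_1=f=(0,1)$. Let $e=(1,0)$.

There are four cells, which are sectors around the four half-axes. On the
upper and lower sectors, define $F$ by transporting $S_f=y_1+y_2$ from the
vertical axis, whose walls commute with it. On the right sector, transport
$S_{f|e}$ from just above the ray $e$. Define $F$ on the left sector by
$\fS_2$-symmetry.

By Lemma~\ref{lem:quadrant}, the definitions agree across the boundary of
the sectors in the first quadrant. They agree in the fourth quadrant by
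\eqref{eq:ray}, the lemma for the basis $(e,-f)$, and the identity
$C^fS_{-f}=S_f$. The other two quadrants follow by symmetry. So $F$ is a
consistent family. All its terms other than $y_1$ and $y_2$ satisfy
$\xi\cdot a<0$. Lemmas~\ref{lem:unique} and~\ref{lem:theta} now give
$F=\vartheta_u$.\qed

\subsection{Families around a diagonal}

We return to general $N$. Let $\theta_*\in\Delta_{ij}$ be a point near
which all terms of $\varphi$ except $\|p_i-p_j\|$ are linear. Near
$\theta_*$ the order depends only on the direction of $p=p_i-p_j$:
\[
o_p(v)=o_*(v)-d\|\cdot\|_p(v_i-v_j).
\]
Here $o_*$ is linear and invariant under $\sigma=(ij)$. We define
families on the circle of directions $p$ by the same two conditions as
before. Their defects are taken with respect to the initial walls of the
pair $(i,j)$, crossed clockwise.

\begin{lemma}\label{lem:circle}
Let $F$ be a $\sigma$-invariant family on the circle, and suppose that all
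terms of its defects have order at least $K$. If $o_p(v)\le K$ for all
$p$, then the coefficients of $z^v$ in the defects add up to zero.
\end{lemma}

\begin{proof}
If $F$ has no terms of order less than $K$, then transport does not affect
the coefficient of $z^v$. The numbers in question are then the jumps of
the function $F_v$ around the circle, and they add up to zero. We reduce
to this case by subtracting consistent families.

Let $z^u$ be a term of minimal order $K'<K$, and put $\rho=u_i-u_j$. Turn
$p$ towards $\rho$. The order of $z^u$ does not increase. Its coefficient
does not change, since there are no terms of lower order and no defects of
order less than $K$. If $\rho=0$, the coefficient is constant on the whole
circle, and we subtract a multiple of the consistent family $z^u$.

Otherwise write $\rho=me$ with $e$ primitive and $m\ge1$. Then
$K'=o_*(u)-\|\rho\|$, and the coefficient is constant on the sector
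containing $\rho$. Let $\vartheta$ be the family of
Proposition~\ref{prop:two} for the vector $e$, placed in the variables $i$
and $j$. Let $u'$ be obtained from $u$ by replacing $u_i$ with $u_j$. The
family $z^{u'}\vartheta^m$ is consistent and $\sigma$-invariant. Corners
raise the order, so its terms of least order are nonzero multiples of
$z^u$ on the sector of $\rho$, and of $z^{\sigma u}$ on the opposite
sector. Subtracting a multiple of it removes these two terms from $F$, and
adds only terms of order greater than $K'$.

Repeat this step. The exponents $u$ that we treat stay in finitely many
cosets of the lattice of charges of the pair $(i,j)$, and $o_*$ is
constant on each coset. Since $K'$ never decreases, $\|\rho\|$ stays
bounded. No exponent is treated twice, so the process stops.
\end{proof}

\section{The consistency argument}\label{sec:key}

A \emph{joint} is a rational subspace of codimension two which is not a
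diagonal. Its generic points lie in cells.

\begin{proposition}\label{prop:walls}
The product of the crossing elements along an infinitesimal loop around a
generic point of a joint equals $1$.
\end{proposition}

\begin{proposition}\label{prop:theta}
Every family $\vartheta_u$ is consistent.
\end{proposition}

In both proofs we take an error of least order and follow it along its own
exponent. The error vanishes far away, but it cannot disappear on the way.

\subsection{Proof of Proposition~\ref{prop:walls}}

Let $\theta$ be generic in a joint $J$. The walls through $\theta$ have
their charges in the plane $J^\perp$.

Suppose first that $\omega\ne0$ on $J^\perp$, so that $V=J\oplus J^\perp$.
Every facet of a support, other than the base, is parallel to the charge.
Hence a wall through $\theta$ contains $\theta$ either in its interior or
in the interior of its base. The walls of the second kind are exactly
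those whose parents are of the first kind. In the plane $\theta+J^\perp$,
a wall of the first kind appears as a line $\R\gamma$, and a wall of the
second kind as a ray $-\R_{\ge0}\gamma$. The two halves of the loop give
the incoming and the outgoing product of Lemma~\ref{lem:sort}, and these
are equal.

Now suppose that $\omega=0$ on $J^\perp$, so that $J^\perp\subset J$. All
crossing elements commute, and their product is
$\exp\sum_\gamma\delta_\gamma(\theta)z^\gamma$. Here $\delta_\gamma$ is the
jump across $J$ of the total weight of the walls of charge $\gamma$. It is
constant on the chambers of a finite rational arrangement in $J$.

Assume that some $\delta_\gamma(\theta)\ne0$, and choose $J$, $\theta$ and
$\gamma$ with $K=o_\theta(\gamma)$ minimal. Then every loop around a joint
equals $1$ plus terms of order at least $K$. For large $s$ we have
$(\theta+s\gamma)\cdot\gamma>0$, so $\delta_\gamma(\theta+s\gamma)=0$ by
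Lemma~\ref{lem:convex}(b). Let $\theta_*$ be the first point of this ray
at which $\delta_\gamma$ drops to zero. It is a generic point of a
rational subspace $S$ of codimension three, and $J=S\oplus\R\gamma$. By
\eqref{eq:mono} and minimality, the order of $z^\gamma$ just before
$\theta_*$ is still $K$.

Modulo terms of order greater than $K$, the walls near $\theta_*$ are
pulled back from finitely many plane cones in $V/S\cong\R^3$. A term
$z^\gamma$ of order $K$ can occur in the loop around a joint
$J'\supset S$ only if $\gamma\in J'$, that is, only if $J'=J$. So it
occurs at exactly one ray of $V/S$, namely the ray of $-\gamma$.

\emph{Case 1: $S$ lies in no diagonal.} Then $\theta_*$ lies in a cell.
The walls cut out a finite graph on a sphere in $V/S$. A product of
conjugates of the loops around its vertices is trivial, and conjugation
does not change terms of order $K$. So the coefficients of $z^\gamma$ in
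these loops add up to zero. This is a contradiction.

\emph{Case 2: $S\subset\Delta_{ij}$.} Two diagonals meet in codimension
four, so $S$ lies in no other diagonal. Use the coordinates $(p,h)$ on
$V/S$, where $p=p_i-p_j$ and $h$ is a $\sigma$-invariant rational
coordinate along the diagonal. For a generic direction $p$, let $G(p)$ be
the product of the crossing elements along the line $\{p\}\times\R$,
formed with all walls through $\theta_*$. The order is constant along this
line. Thus $G$ is a $\sigma$-invariant family on the circle.

To compute its defect at a rational direction, take a thin, tall rectangle
on the cylinder over the circle. Modulo any given order, its top and
bottom meet only walls whose hyperplanes contain $\Delta_{ij}$. These are
the initial walls of the pair $(i,j)$. The product along the boundary of
the rectangle is a product of conjugates of the loops around the vertices
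inside it. Hence the defect has no terms of order less than $K$, and its
part of order $K$ is, up to sign, the sum of the corresponding parts of
these loops.

Put $\rho=\gamma_i-\gamma_j$, which is nonzero because
$J\ne\Delta_{ij}$. Just before $\theta_*$ the direction of $p$ is $-\rho$,
where $o_p(\gamma)$ is maximal. So $o_p(\gamma)\le K$ for all $p$. But
$z^\gamma$ occurs in exactly one defect of $G$, which contradicts
Lemma~\ref{lem:circle}.\qed

\subsection{Proof of Proposition~\ref{prop:theta}}

Suppose that some defect is nonzero. Choose a term $z^v$ of a defect with
minimal order $K$, at a generic point $\theta$ of a hyperplane $H$. By
transversal consistency $v\in H$. So $z^v$ commutes with the walls in $H$,
and its coefficient in the defect is simply the jump of
$(\vartheta_u)_v$ across $H$.

A broken line with at least one corner and last exponent $v$ ends in one
of finitely many half-spaces $H'-\R_{\ge0}v$ with $v\notin H'$. Therefore
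the jump vanishes at $\theta+sv$ for large $s$. Let $\theta_*$ be the
first point of the ray at which it drops to zero. It is a generic point of
a rational subspace $S$ of codimension two, and $H=S\oplus\R v$. As
before, $z^v$ has order $K$ just before $\theta_*$. Transversal
consistency shows that, among the half-hyperplanes bounded by $S$ near
$\theta_*$, exactly one has a defect with a term $z^v$ of order at most
$K$.

If $S$ is a joint, go once around it. By Proposition~\ref{prop:walls}, the
transported defects add up to zero, and hence so do their terms of order
$K$. This is a contradiction. If $S=\Delta_{ij}$, then only the initial
walls of the pair $(i,j)$ pass through $\theta_*$. The limits of
$\vartheta_u$ at $\theta_*$ form a $\sigma$-invariant family on the
circle, and $o_p(v)\le K$ for all $p$, as in Case~2 above. This
contradicts Lemma~\ref{lem:circle}.\qed

\subsection{Proof of Theorem~\ref{thm:operator}}

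The linear map $m_\nu\mapsto\vartheta_\nu$ is a ring homomorphism. Indeed,
if $m_\nu m_\kappa=\sum n_\rho m_\rho$, then
$\vartheta_\nu\vartheta_\kappa-\sum n_\rho\vartheta_\rho$ is consistent by
Proposition~\ref{prop:theta}, and it vanishes by Lemmas~\ref{lem:unique}
and~\ref{lem:theta}.

Fix a generic $\xi^0$ with $\xi^0_1<\dots<\xi^0_N$. The point
$\theta^0=(\xi^0,0)$ lies in a cell, in which each $x_i/x_{i+1}$ has order
$2$ and each $y_i$ has order $0$. For a family $F$ and generic $\eta$, let
$F^\eta\in\cR_{\theta^0}$ be the coefficientwise limit of
$F(\xi^0,\eps\eta)$ as $\eps\downarrow0$. The map $F\mapsto F^\eta$ is
multiplicative and preserves nonnegativity. So it is enough to prove that
\begin{equation}\label{eq:identify}
\vartheta_{(1^r)}^\eta=D_r\qquad\text{for }\eta_1>\dots>\eta_N .
\end{equation}

First we find the walls through $\theta^0$. For $w\in\R^N$ define a convex
function on $\R^2$ by
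\[
f(s,s')=\max_i\big(\xi_i^0s-\tfrac12(\xi_i^0)^2+w_is'\big).
\]
Then $\sum f(p_i)$ is affine near $\theta^0$. By
Lemma~\ref{lem:convex}(a), the charge $(a,b)$ of a wall through $\theta^0$
satisfies $\xi^0\cdot a+w\cdot b\le0$ for all $w$. Hence $b=0$, and the
wall is initial by Lemma~\ref{lem:convex}(c). So for a consistent family
$F$, the limit $F^\eta$ depends only on the ordering of the $\eta_i$. When
$\eta_i$ overtakes $\eta_j$, with $i<j$, it changes by
\begin{equation}\label{eq:gauge}
F^\eta\longmapsto W(x_i/x_j)^{-1}F^\eta\,W(x_i/x_j).
\end{equation}
This operation preserves the degree in $y$.

Fix $b\in\Z^N$, and take $\eta$ such that $b_i>b_j$ implies
$\eta_i>\eta_j$. We claim that the coefficient of $y^b$ in
$\vartheta_{(1^r)}^\eta$ is $1$ if $b=1_I$ with $|I|=r$, and $0$
otherwise. Let $\Psi_l$ be the sum of the $l$ largest $\eta$-coordinates,
which is a symmetric convex function. Along a contributing broken line,
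the value of $d\Psi_l$ on the current exponent starts at $\min(l,r)$. It
never increases, by convexity and Lemma~\ref{lem:convex}(a). At a corner
whose walls have nonzero $b$-part, the $\eta_i$ are distinct and this
value decreases strictly for some $l$. At the endpoint it is the sum of
the $l$ largest entries of $b$.

The sum of all entries of $b$ is $r$. The cases $l=1$ and $l=N-1$
therefore force $b=1_I$, and then none of the values has decreased. So the
$b$-part is constant along the line, and corners can lie only on the
hyperplanes $\eta_i=\eta_j$. Followed backwards, the $\eta$-coordinate
moves in the direction $b$ and meets none of them. Thus the line has no
corners, and the claim follows.

Finally, start from the ordering in which the indices in $I$ come first,
both groups being ordered by index, and pass to $\eta_1>\dots>\eta_N$.
Then $\eta_i$ overtakes $\eta_j$ exactly for $i<j$, $i\notin I$, $j\in I$.
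By \eqref{eq:gauge} and \eqref{eq:W}, each such pair multiplies the
coefficient of $\prod_{j\in I}y_j$ by $\zeta(x_i/(qx_j))$. This proves
\eqref{eq:identify}, and with it Theorems~\ref{thm:operator}
and~\ref{thm:main}.\qed

\section{Two-row factors}\label{sec:tworow}

By \cite[VI.7]{Mac} we have
$P_{\lambda/\mu}=\sum_\nu f^\lambda_{\mu\nu}\,b_\mu b_\nu b_\lambda^{-1}P_\nu$,
where the constants $b_\lambda$ are positive. Call a symmetric polynomial
in $z_1,z_2$ \emph{$P$-positive} if it is a nonnegative combination of the
$P_\nu(z_1,z_2)$. Theorem~\ref{thm:tworow} says that
$P_{\lambda/\mu}(z_1,z_2)$ is $P$-positive. This polynomial vanishes
unless every column of $\lambda/\mu$ has at most two boxes, so we assume
that this is the case.

\subsection{Removing the columns of length two}

Let $\tilde\zeta$ be $\zeta$ with $q$ and $t$ exchanged, and set
\begin{equation}\label{eq:Z}
Z(\chi_1,\dots,\chi_n)=\sum_{S\sqcup S'=\{1,\dots,n\}}z_1^{|S|}z_2^{|S'|}
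\prod_{i\in S,\ j\in S'}\tilde\zeta(\chi_i/\chi_j).
\end{equation}
Sums of this kind are familiar from the shuffle algebra \cite{FHHSY}.

\begin{lemma}\label{lem:Z}
We have $P_{\lambda/\mu}(z_1,z_2)=C\,(z_1z_2)^m\,Z(\chi)$. Here $C>0$, $m$
is the number of columns of length two, and $\chi$ lists the numbers
$\chi_j=t^{\mu_j'}q^{-j}$ for the columns $j$ of length one.
\end{lemma}

\begin{proof}
We work with generic $q,t$. By \cite[VI (6.24), (7.13$'$)]{Mac}, the left
side is a sum over $\kappa$ of
$\psi_{\kappa/\mu}\psi_{\lambda/\kappa}z_1^{|\kappa/\mu|}z_2^{|\lambda/\kappa|}$.
Each $\psi$ is the coefficient in \eqref{eq:Pieri} for the conjugate
shapes, with $q$ and $t$ exchanged. Thus $\psi_{\kappa/\mu}$ is the
product of $\tilde\zeta(\chi_j/\chi_i)$ over the pairs of columns $i<j$
such that $j$ receives a box and $i$ does not. Receiving a box multiplies
$\chi_j$ by $t$.

Let $S$ be the set of columns of length one which are filled in the first
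step, and $S'$ the set of the other ones. Consider a pair $i<j$ in which
just one column has length one. It contributes $\tilde\zeta(\chi_j/\chi_i)$
if $i$ is empty or $j$ has length two, and $1$ otherwise. This does not
depend on $S$. A pair with $i\in S'$, $j\in S$ contributes
$\tilde\zeta(\chi_j/\chi_i)$. A pair with $i\in S$, $j\in S'$ contributes
$\tilde\zeta(\chi_j/(t\chi_i))=\tilde\zeta(\chi_i/\chi_j)$. If $S$ does not
give a partition $\kappa$, its term in \eqref{eq:Z} contains
$\tilde\zeta(1/q)=0$. Finally, $C$ is the positive coefficient
$\psi_{\kappa/\mu}\psi_{\lambda/\kappa}$ of the term with $S'=\emptyset$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $0<q<t<1$. If the $\chi_i$ are positive and $\chi_{i+1}/\chi_i\le q$
for all $i$, then $Z(\chi)$ is $P$-positive.
\end{lemma}

\begin{proof}
Take $N=n$, and let $A_\nu(x)$ be the coefficient of $y_1\cdots y_n$ in
$P_\nu(D)$. Apply Lemma~\ref{lem:Z} with $\mu_1>\dots>\mu_n\ge0$ and
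$\lambda=\mu+(1^n)$. The box in row $i$ has $\chi=1/(qtx_i)$, where
$x_i=q^{\mu_i}t^{-i}$. Normalizing by the coefficient of $z_1^n$, we get
\[
\sum_\nu b_\nu A_\nu(x)\,P_\nu(z_1,z_2)
=b_{(n)}A_{(n)}(x)\,Z(x_1^{-1},\dots,x_n^{-1}).
\]
These points $x$ are Zariski dense, so this is an identity of rational
functions. For $0<x_i/x_{i+1}<q$ the series of the $A_\nu$ converge, and
Theorem~\ref{thm:operator} gives $A_\nu\ge0$ and $A_{(n)}>0$. Since $Z$ is
symmetric in the $\chi_i$, the lemma follows for ratios less than $q$. The
poles of $Z$ occur only at ratios $1$ and $t^{\pm1}$, so the boundary case
follows by continuity.
\end{proof}

The numbers $\chi_j$ of Lemma~\ref{lem:Z} satisfy this hypothesis. This
proves the Macdonald part of Theorem~\ref{thm:tworow}, the case $t=q$
being classical.

\subsection{An addition formula}

We pass to the Jack limit, with $k=1/\alpha$. Put
\[
h(d)=\frac{d+1}{d},\qquad
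\zeta_k(d)=\frac{h(d)}{h(d+k-1)}=h(d)\,h(-d-k).
\]
For finite sets write $h(A,B)=\prod_{a\in A,\,b\in B}h(a-b)$, and likewise
for $\zeta_k$. The limit of \eqref{eq:Z} at $\chi=q^X$, for a finite set
$X$, is
\[
Z_k(X)=\sum_{S\sqcup S'=X}z_1^{|S|}z_2^{|S'|}\,\zeta_k(S,S').
\]
By Lemma~\ref{lem:Z} and Zariski density it is symmetric in $z_1,z_2$. We
write it as $Z_k(X;e_1,e_2)$, with $e_1=z_1+z_2$ and $e_2=z_1z_2$. Define
\[
F_r(A,C)=\sum_{A'\sqcup A''=A}(-r)^{|A'|}(1+r)^{|A''|}\,
h(A'',A')\,h(A'+k-1,\,C).
\]

\begin{lemma}\label{lem:addition}
The degree of $F_r(A,C)$ in $r$ is at most $\min(|A|,|C|)$, and
\begin{multline}\label{eq:addition}
Z_k\big(X;\,u+v+w,\ uv(1+r)(1+r')\big)
=\sum_{A\sqcup B\sqcup C=X}h(A,B)\,h(B,C)\,\zeta_k(A,C)\\
\times u^{|A|}v^{|C|}\,F_r(A,C)\,F_{r'}(A,C)\,Z_{k-1}(B;\,w,\ uvrr').
\end{multline}
\end{lemma}

\begin{proof}
Regard $k$ and the elements of $X$ as indeterminates. A symmetric function
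cannot have a simple pole where two of its variables coincide. So $Z_k$,
$F_r$ and the right side of \eqref{eq:addition} are regular there. When
one variable tends to infinity, it drops out of $F_r$, and it drops out of
$Z_k$ leaving a factor $e_1$.

For two variables $a,c$, put $d=a-c$, and let a subscript $0$ denote
removal of both. Directly from the definitions, with $a\in A$ and $c\in C$
in the last two lines,
\begin{align}
\operatorname{Res}_{d=-k}Z_k(X)
&=\tfrac{1-k}{k}\,e_2\,\zeta_k(a,X_0)\,Z_k(X_0),\label{eq:res1}\\
F_r(A,C)\big|_{d=-k}&=(1+r)\,F_r(A_0,C_0),\label{eq:res2}\\
\operatorname{Res}_{d=1-k}F_r(A,C)
&=-r\,h(A_0,a)\,h(c,C_0)\,F_r(A_0,C_0).\label{eq:res3}
\end{align}
Here \eqref{eq:res1} uses $\zeta_k(-d-k)=\zeta_k(d)$, and \eqref{eq:res2}
uses $h(-1)=0$ and $h(d)h(-d-1)=1$. The degree bound follows from
\eqref{eq:res3} by partial fractions in $a$ and induction.

We prove \eqref{eq:addition} by induction on $|X|$. The two sides have the
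same limit as $a\to\infty$. Their poles are simple and lie at $d=-k$ or
$d=1-k$, for ordered pairs of variables. It remains to compare residues.

At $d=-k$ only the terms with $a\in A$, $c\in C$ contribute on the right.
Every other variable $b$ brings the factor $\zeta_k(a-b)$, whether it lies
in $A$, $B$ or $C$. By \eqref{eq:res2} and induction, the residue agrees
with \eqref{eq:res1}.

At $d=1-k$ the left side is regular. On the right, the terms with
$a\in A$, $c\in C$ have a simple zero from $\zeta_k$ and two poles from
\eqref{eq:res3}. The residue of such a term is the term of
$(A_0,B_0,C_0)$ multiplied by
\[
\tfrac{2-k}{1-k}\;uvrr'\;h(A_0,\{a,c\})\,h(\{a,c\},C_0)\,
\zeta_{k-1}(a,B_0).
\]
By \eqref{eq:res1} for $k-1$, the term with $a,c\in B$ gives the same
expression with the opposite sign. So the residues cancel.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tworow}}

By continuity we may assume that $k\notin\Z$. Call a finite set
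$X\subset\R$ \emph{$k$-admissible} if each gap between consecutive
elements equals $1$ or exceeds $\max(1,k)$. In Lemma~\ref{lem:Z} the set
$X$ consists of numbers $k\mu_j'-j$, and its gaps are $1$ or at least
$1+k$. So it suffices to prove that $Z_k(X)$ is $P$-positive for every
$k$-admissible $X$. For $k<1$ this is the limit of Lemma~\ref{lem:base}.
Let $k>1$, and assume the statement for $k-1$.

The polynomial $P_{(m,n)}$, evaluated at $e_1=2x$, $e_2=1$, is a positive
multiple of the Gegenbauer polynomial $C^k_{m-n}(x)$. These polynomials
are orthogonal for the probability measure $\pi_k$ proportional to
$(1-x^2)^{k-1/2}dx$ on $[-1,1]$. Let $\cC_k$ be the convex cone which they
generate. It is closed under products, by the one-row Pieri rule, and its
elements have nonnegative $\pi_k$-mean.

The weights $h(A,B)h(B,C)\zeta_k(A,C)$ in \eqref{eq:addition} are
nonnegative. Indeed, split $X$ into maximal strings with step $1$. Since
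$h(-1)=0$, in a nonzero term each string, read in increasing order, meets
$C$, then $B$, then $A$. So every difference $d$ which occurs in the
weight satisfies $d>0$ or $d<-k$, and all factors are positive. Moreover,
$B$ is then $(k-1)$-admissible. No poles occur, because $k\notin\Z$.

For $0<p,p'<1$ substitute into \eqref{eq:addition}
\[
u=\bar v=\sqrt{(1-p)(1-p')}\,e^{i\phi},\quad w=2\sqrt{pp'}\,x',\quad
r=\frac p{1-p},\quad r'=\frac{p'}{1-p'},
\]
and put $x=\sqrt{(1-p)(1-p')}\cos\phi+\sqrt{pp'}\,x'$. By homogeneity and
the induction hypothesis, $Z_k(X;2x,1)$ becomes a finite sum of terms
\begin{equation}\label{eq:squares}
g(p)\,g(p')\,e^{im\phi}\,H(x'),\qquad m\in\Z,\quad H\in\cC_{k-1}.
\end{equation}
The function $g$ is real, and it is bounded by the degree estimate in
Lemma~\ref{lem:addition}. Taking for $X$ a single string, we see that
$C_j^k(x)$ is also such a sum. Hence so is $Z_k(X;2x,1)\,C^k_j(x)$.

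Now let $p,p',\phi,x'$ be independent random variables, where $p$ and $p'$
have density $kp^{k-1}$, $\phi$ is uniform on the circle, and $x'$ has law
$\pi_{k-1}$. Then $x$ has law $\pi_k$. When $2k$ is an integer, this holds
because $x$ is the scalar product of two independent uniform unit vectors
in $\R^2\oplus\R^{2k}$. It extends to all $k>1$ because the moments of both
laws are rational in $k$.

The mean of \eqref{eq:squares} is $(\E g)^2\,\delta_{m0}\,\E H\ge0$.
Therefore $\int Z_k(X;2x,1)\,C_j^k(x)\,d\pi_k\ge0$ for all $j$, which says
that $Z_k(X)$ is $P$-positive.\qed

\section{Multivariate Bessel functions}\label{sec:Bessel}

We finish with the proof of Corollary~\ref{cor:Bessel}. Let $k=\beta/2$,
and let $\Omega_\lambda=P_\lambda/P_\lambda(1^N)$ be the normalized Jack
polynomial in $N$ variables. The binomial formula of \cite{OO}, and the
definition of the Bessel function given there, are
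\[
\Omega_\lambda(1+x)=\sum_\rho\frac{P^*_\rho(\lambda)\,Q_\rho(x)}{(Nk)_\rho},
\qquad
B_a(x)=\sum_\rho\frac{P_\rho(a)\,Q_\rho(x)}{(Nk)_\rho}.
\]
Here $\rho$ has at most $N$ rows,
$(Nk)_\rho=\prod_{(i,j)\in\rho}(k(N-i+1)+j-1)$, and $P_\rho^*$ is a
polynomial whose top homogeneous part is $P_\rho$. The function $B_a(x)$
is entire and symmetric in $a$. Adding $s$ to all $a_i$ multiplies it by
$e^{s\sum x_i}$. So we may assume that $a_1\ge\dots\ge a_N\ge0$.

Take $\mu=\lfloor La\rfloor$ and $\nu=\lfloor Lb\rfloor$. By
Theorem~\ref{thm:tworow},
$\Omega_\mu\Omega_\nu=\sum_\lambda w_\lambda\Omega_\lambda$ with
$w_\lambda\ge0$, and evaluation at $1^N$ gives $\sum w_\lambda=1$. The
probability measures $\sum w_\lambda\delta_{\lambda/L}$ are supported in a
fixed compact set. Let $\pi$ be a weak limit point as $L\to\infty$.
Evaluate the identity at $1+x/L$ and pass to the limit in each Taylor
coefficient. This gives $B_aB_b=\int B_c\,d\pi(c)$.\qed

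\end{document}
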